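\documentclass[letterpaper,twocolumn,floatfix]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\ed}{\eta_{\rm deph}}
\newcommand{\sinc}{\operatorname{sinc}}

\begin{document}

\title{Storage of multiple single-photon pulses beyond the reabsorption limit in a twisted solid-state quantum memory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Multiplexed quantum repeaters need memories that hold long trains of short single-photon pulses and return them efficiently. Atomic frequency combs accept such trains, but reabsorption limits their forward efficiency to $54\%$. Cavities and backward retrieval remove this limit, but dispersion restricts their bandwidth. Here we show theoretically that a passive, single-pass chain of dichroic crystals with suitably rotated axes removes the limit over essentially the whole pumped spectral window. For narrow comb teeth, $2$, $4$ and $10$ crystals give $64.8\%$, $75.1\%$ and $91.5\%$, and longer chains approach unity. We give the angles in closed form and prove that they are optimal among chains of equal crystals that leak no prompt light into the output. With crossed reference crystals, the fraction of the window stored with $99\%$ efficiency can approach one. We prove that this fraction is below $0.34$ for a crystal in any passive cavity, and below $0.14$ for backward retrieval. The memory needs no control pulses and preserves the single-photon character of each pulse.
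\end{abstract}

\maketitle

Quantum repeaters extend entanglement beyond the range of direct transmission by holding photons in memories until neighboring links are ready \cite{briegel,rmp}. Their rate rises when the sources emit true single photons \cite{sps} and when each memory holds many modes \cite{simon,sinclair}. It also depends steeply on the memory efficiency, which enters at every entanglement swap. A useful memory must therefore be broadband, multimode and efficient at once.

The atomic frequency comb (AFC) \cite{afc} meets the first two requirements. Tang \emph{et al.} \cite{tang} stored $1$, $20$ and $100$ single-photon pulses from a quantum dot (QD) in a $500$-MHz comb, with efficiencies of about $20\%$, $13\%$ and $7\%$. Their memory consisted of two Nd$^{3+}$:YVO$_4$ crystals around a half-wave plate \cite{zhou}. QD photons have since been stored in atomic vapor \cite{thomas} and in erbium-doped fiber \cite{kamel}, and $1650$ modes of heralded photons have been stored in a comb \cite{wei}. Efficiency has been the harder requirement. A forward echo is reabsorbed on its way out, which limits the efficiency to $4/e^2\approx54\%$ for every tooth shape \cite{crib,afc,bonarota,zang}.

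There are two standard remedies. The first is an impedance-matched cavity \cite{cav1,cav2}, which has recently given $80.3\%$ \cite{meng}, $90.1\%$ \cite{sun} and $90.2\%$ \cite{liu}. These combs were less than $10$ MHz wide, and slow light in the pumped window narrows the cavity line \cite{sabooni}. In Ref.~\cite{liu} this lowered the efficiency to $77.5\%$ for only two time bins. The second remedy is backward emission, produced by control pulses \cite{afc,xu} or by a wavelength-scale grating \cite{tian}. Dispersion spoils its phase matching \cite{mafc}. Other approaches switch a field gradient \cite{hedges} or use interference in memories driven by control fields \cite{everett,burdekin}. The proposal closest to this work is that of Shakhmuratov \cite{shakh}, in which the prompt pulse is sent through the comb again and the two echoes are superposed.

This paper establishes two results, both theoretical. The first is that static wave plates between the crystals suffice to remove the reabsorption limit. We find the efficiency exactly and prove matching upper bounds. The second is that this geometry can be made insensitive to the dispersion of the window. It then has no trade-off between efficiency and the usable fraction of the window, whereas we prove that both standard remedies do.

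\bigskip
\textbf{Results}

\textbf{The memory and its efficiency.} We use the usual linear theory of a weak field in ground-state ions \cite{afc,bonarota}. Let $f(\omega)\ge0$ be the absorption profile of the comb, including any background. It has period $2\pi/T$ and is normalized to mean $1$. Multiplication by $z=e^{i\omega T}$ is a delay by the storage time $T$. Causality fixes the complex response
\begin{equation}
s(z)=1+2\sum_{n\ge1}c_nz^n,\qquad {\rm Re}\,s=f .
\end{equation}
A crystal of mean optical depth $2\ell$ multiplies the field by $e^{-\ell s}$. The factor $\ed=|c_1|^2\le1$ describes the quality of the comb. For square teeth of finesse $F$ it equals $\sinc^2(\pi/F)$, where $\sinc x=\sin x/x$.

A dichroic crystal acts on one polarization only. Its Jones matrix is
\begin{equation}
M_j(s)=1-P_j+e^{-\ell_js}P_j ,
\end{equation}
where $P_j$ projects on the absorbing axis. We call a \emph{chain} any device with transfer function
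\begin{equation}\label{chain}
G(s)=\langle b|U_NM_N(s)U_{N-1}\cdots U_1M_1(s)U_0|a\rangle .
\end{equation}
The unit vectors $a$ and $b$ are the input and output modes. The $U_j$ are passive, frequency-independent elements, $\|U_j\|\le1$, and they include the static birefringence of the host. The upper bounds below allow any number of modes and projectors of any rank. We write $L=\sum_j\ell_j$, so that the total mean optical depth is $\tilde d=2L$.

Expand $G(s(z))=\sum_nA_nz^n$. The prompt amplitude is $A_0=G(1)$, and we call the chain \emph{leak-free} if $A_0=0$. The efficiency of the echo at time $T$ is
\begin{equation}\label{eta}
\eta=|A_1|^2=\ed\,|2G'(1)|^2 .
\end{equation}
A conventional memory has $G=e^{-Ls}$, and so does each polarization in the memory of Ref.~\cite{tang}, with $L$ the value for one crystal. This gives the known result $\eta=\ed\,\tilde d^{\,2}e^{-\tilde d}\le(4/e^2)\,\ed$.

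\textbf{Storage in a twisted chain of crystals.} In a conventional memory the photon is absorbed mainly near the entrance, while the echo escapes mainly from near the exit. A transparent polarization lets us make these two profiles equal. Take $N$ identical crystals, with $\ell_j=\ell$ and $U_j=1$, and define
\begin{equation}\label{angles}
\varphi_j=\arctan e^{(j-N/2)\ell},\qquad j=0,\dots,N .
\end{equation}
Polarize the input at the angle $\varphi_0$. Set the transparent axis of crystal $j$ at $\theta_j=\varphi_{j-1}+\varphi_j$, and collect the polarization at $\varphi_N+\pi/2$. This twisted chain is leak-free, and for every tooth shape its efficiency is exactly
\begin{equation}\label{main}
\boxed{\;\eta=\ed\left(\frac{\ell}{\sinh\ell}\right)^{2}\left(1-e^{-\tilde d/2}\right)^{2}\;}
\end{equation}
with $\ell=\tilde d/2N$ (see Methods). It tends to $\ed$ for thin crystals and large total depth. Table~\ref{tab} lists some values.

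For example, take $N=4$ and $\tilde d=6$. The input is at $12.6^\circ$, the axes are at $37.9^\circ$, $70.3^\circ$, $109.7^\circ$ and $142.1^\circ$, and the output is at $167.4^\circ$. Wave plates can supply the rotations, so all crystals may stay parallel to one magnetic field.

\begin{table}[tb]
\caption{\label{tab}\textbf{Calculated efficiencies.} The first row is the conventional optimum, the second is Eq.~(\ref{two}), and the others are Eq.~(\ref{main}).}
\begin{ruledtabular}
\begin{tabular}{ccc}
Crystals $N$ & Total mean depth $\tilde d$ & $\eta/\ed$\\ \hline
1 & 2 & $54.1\%$\\
2 & 3.19 & $64.8\%$\\
4 & 6 & $75.1\%$\\
6 & 7.2 & $84.0\%$\\
10 & 8.6 & $91.5\%$\\
20 & 10.8 & $96.7\%$\\
80 & 16 & $99.6\%$
\end{tabular}
\end{ruledtabular}
\end{table}

The design draws on three older ideas. Matching the absorption and emission profiles is the time-reversal principle of optimal storage \cite{gorshkov}. Alternating a fixed element with rotations underlies birefringent filter synthesis \cite{harris} and quantum signal processing \cite{qsp}. For thin crystals the twist obeys $d\theta/dx={\rm sech}\,x$, with $x=(j-N/2)\ell$, which is the profile of the $2\pi$ soliton of self-induced transparency \cite{sit}.

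\textbf{Optimality of the chain.} Every leak-free chain satisfies
\begin{equation}\label{upper}
\eta\le\ed\,\max_j\left(\frac{\ell_j}{\sinh\ell_j}\right)^{2}\left(1-e^{-L}\right)^{2}
\end{equation}
(see Methods). Equation~(\ref{main}) is therefore the exact leak-free optimum for $N$ equal crystals, at every $N$ and every depth. More modes or more elaborate interferometers cannot improve it.

Allowing prompt leakage gains little at large depth. For any chain, the quantity $\delta=1-|2G'(1)|^2=1-\eta/\ed$ is non-negative and obeys
\begin{equation}\label{general}
(1+e^{L})\,\delta+4L\sqrt\delta\ \ge\ 2
\end{equation}
(see Supplementary Note 1). Together with Eq.~(\ref{main}), this shows that the infimum of $\delta$ over all chains of depth $\tilde d$ is $(2+o(1))\,e^{-\tilde d/2}$ as $\tilde d\to\infty$.

Leakage does help short chains. For two equal crystals with $L\ge\ln2$, the maximum over all chains is
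\begin{equation}\label{two}
\eta=\ed\,\frac{L^2}{e^{L}-1}
\end{equation}
(see Methods). At $L=1.594$ this is $0.648\,\ed$. It is attained by two parallel crystals around one half-wave plate. Measured from the absorbing axis, the plate is at $29.8^\circ$ and both the input and output polarizations are at $37.6^\circ$. The layout of Ref.~\cite{tang}, used for one input polarization and with its plate turned away from $45^\circ$, thus already has a ceiling above $54\%$.

\textbf{Storage of multiple single-photon pulses.} Let the input occupy the interval $[0,T)$. During $[T,2T)$ the output field operator is $A_1\hat a(t-T)$ plus operators of modes in the vacuum state. The memory is therefore a pure-loss channel with the same transmission $\eta$ for every temporal mode. It leaves $g^{(2)}$ and the coherence between time bins unchanged, and a pulse with at most one photon keeps at most one.

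To store polarization qubits, one takes the two modes of the chain to be two paths, joined by polarization-independent couplers. The absorbing path contains the polarization-independent sandwich of Ref.~\cite{zhou}, followed by a plate that undoes its exchange of polarizations. Both polarizations then have the same $G$.

A real comb occupies only a window $|\omega|<\Omega=\pi B$, where $B$ is the bandwidth in hertz. Outside it the absorption keeps its natural value, which we take to be a constant $R$ times the comb mean. For square teeth carved from the line, $R=F$. This step in absorption causes the slow light.

Up to a common factor, a chain depends only on the \emph{difference} between the responses of its two modes. We therefore follow each crystal by a crossed reference crystal. Its profile, in the same units, is $0$ inside the window and $R-1$ outside. Suppose that $f$ is symmetric about each window edge. At every frequency in the window at least $k$ comb periods from both edges, the exact transfer function $H$ then obeys
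\begin{gather}
\left|H(\omega)e^{-i\Phi(\omega)}-G(s(z))\right|\le\frac{L}{4\pi k^2},\label{window}\\
\Phi(\omega)=\frac{L(R-1)}{\pi}\ln\frac{\Omega+\omega}{\Omega-\omega}\label{phase}
\end{gather}
(see Methods). The error does not depend on $R$. The known phase $\Phi$ causes no loss and keeps orthogonal modes orthogonal.

Now take any wave packet in $[0,T)$, and let $\mu$ be the fraction of its energy outside this guarded band. It is retrieved, with delay $T$ and spectral phase $\Phi$, with an amplitude of modulus at least
\begin{equation}\label{packet}
\sqrt\eta-\frac{L}{4\pi k^2}-2\mu .
\end{equation}

The $100$-pulse comb of Ref.~\cite{tang} had $B=500$ MHz and $T=500$ ns, that is, $250$ teeth. With these values, square teeth of finesse $10$, $N=10$ and $\tilde d=8.6$, Eq.~(\ref{main}) gives $\eta=88.6\%$. For $k=10$ the bound (\ref{packet}) is $0.9375-2\mu$. This corresponds to more than $87\%$ over the central $460$ MHz, a time--bandwidth product of $230$. A conventional forward memory with the same teeth gives at most $52.4\%$.

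\textbf{Comparison with cavities and backward retrieval.} Consider one crystal with the same window. Let it carry a comb with many teeth, no higher than the natural absorption, on $|\omega|\le\lambda\Omega$. The rest of the window may be shaped at will, for instance to compensate dispersion \cite{mafc,meng}. Let the crystal either be read out backward, or be addressed through one mode by any passive, time-independent network. The second case includes single cavities, coupled cavities and passive dispersion compensators.

In both cases, an efficiency of at least $\eta_0$ throughout $|\omega|\le\lambda\Omega$ requires
\begin{equation}\label{sep}
\lambda=O\!\left(\frac{\sqrt{1-\eta_0}}{\ln[1/(1-\eta_0)]}\right)\qquad(\eta_0\to1),
\end{equation}
whatever the optical depth and finesse (see Supplementary Note 2). For $\eta_0=0.99$ the explicit bounds are $\lambda<0.34$ for cavities and $\lambda<0.14$ for backward retrieval.

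The twisted chain has no such restriction. With $F=30$, $N=80$ and $\tilde d=16$, Eq.~(\ref{main}) gives $\sqrt\eta>0.9961$. For $k=25$ the error in Eq.~(\ref{window}) is below $0.0011$, so the efficiency exceeds $99\%$ on a fraction $\lambda=1-50/(BT)$ of the window. The same argument works for every $\eta_0<1$, with a guard $k$ that does not depend on $BT$.

\bigskip
\textbf{Discussion}

The $54\%$ limit applies to propagation in a single mode, and one additional transparent mode is enough to remove it. For any tooth shape, ten crystals exceed the best conventional forward efficiency by a factor of $1.69$, and longer chains approach the factor $e^2/4$. The bandwidth advantage also has a simple origin. To cancel slow light, a cavity needs a lossless negative delay, which causality restricts. The chain needs only a positive delay in its second mode.

A natural application is the repeater of Sinclair \emph{et al.} \cite{sinclair}, which uses multimode memories with a fixed delay. Another is the storage of QD photons, whose bandwidths are far larger than those of the record cavity memories. The photons must still fit inside the comb. Those of Ref.~\cite{tang} were filtered to $700$ MHz and would need a wider comb or a narrower source to make $\mu$ small.

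These results have limits. No experiment is reported, and the calculated values are not measured records. The chain does not improve $\ed$. It needs strongly absorbing crystals, with a total peak depth of $86$ in the comb crystals of the ten-crystal example and $480$ in the $99\%$ example. The latter is a statement of principle, and cavities remain preferable for weak absorbers. The comb and reference crystals must be pumped separately, and interface losses accumulate (see Supplementary Note 3). In the ten-crystal example, $\Phi$ adds a group delay that grows from $16$ ns at the center to about $100$ ns at the edge of the guarded band. An all-pass equalizer must follow the memory if time bins are to be resolved by arrival time. Finally, we have not found the exact optimum with leakage for $N\ge3$ at finite depth.

In summary, a passive twisted chain stores trains of single photons in the forward direction with an efficiency that approaches the dephasing limit of the comb. It does so across essentially the whole pumped window, which neither a passive cavity around one crystal nor backward retrieval can do.

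\bigskip
\textbf{Methods}

\textbf{Echo of the twisted chain.} Put $r=e^{-\ell}$ and $\mathbf e(\varphi)=(\cos\varphi,\sin\varphi)$. Crystal $j$ has transparent axis $m_j=\mathbf e(\theta_j)$ and absorbing axis $n_j=\mathbf e(\theta_j-\pi/2)$. Define
\[
u_j=\cos\varphi_j\,\mathbf e(\varphi_j),\qquad v_j=\sin\varphi_j\,\mathbf e(\varphi_j+\pi/2).
\]
Write $C_j=\cos\varphi_j$ and $S_j=\sin\varphi_j$. Since $\theta_j=\varphi_{j-1}+\varphi_j$, the components in the basis $(m_j,n_j)$ are
\begin{align*}
u_{j-1}&=(C_{j-1}C_j,\ C_{j-1}S_j),\\
u_{j}&=(C_{j-1}C_j,\ S_{j-1}C_j),\\
v_{j}&=(S_{j-1}S_j,\ -C_{j-1}S_j),\\
v_{j-1}&=(S_{j-1}S_j,\ -S_{j-1}C_j).
\end{align*}
Equation~(\ref{angles}) gives $S_{j-1}C_j=r\,C_{j-1}S_j$. Hence
\[
u_j=M_j(1)u_{j-1},\qquad v_{j-1}=M_j(1)v_j .
\]
Also $n_j\cdot v_j=-n_j\cdot u_{j-1}$, which is the matching of emission to absorption.

Because $S_N=C_0$, the input and output modes are $a=u_0/C_0$ and $b=v_N/C_0$. Thus $G(1)=v_N\cdot u_N/C_0^2=0$. The product rule, with $M_j'(1)=-\ell rP_j$, gives
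\[
G'(1)=\frac{\ell r}{C_0^2}\sum_{j=1}^N(n_j\cdot u_{j-1})^2 .
\]
The sum telescopes, since $(1-r^2)(n_j\cdot u_{j-1})^2=|u_{j-1}|^2-|u_j|^2$. With $|u_0|=C_0$ and $|u_N|=S_0$ we obtain
\[
2G'(1)=\frac{2\ell r}{1-r^2}\,(1-\tan^2\varphi_0)=\frac{\ell}{\sinh\ell}\,(1-e^{-L}).
\]
This proves Eq.~(\ref{main}).

\textbf{Upper bound for leak-free chains.} Consider any chain (\ref{chain}) at $s=1$, and put $r_j=e^{-\ell_j}$ and $D_j=1-r_j^2$. Let $x_j$ be the field that enters crystal $j$. Let $y_j$ be the vector obtained by propagating $b$ backward, with the adjoint matrices, to the exit of crystal $j$. Then $\langle y_j|M_j(1)|x_j\rangle=G(1)=0$ for every $j$, and
\begin{equation}\label{deriv}
G'(1)=-\sum_j\ell_jr_j\langle y_j|P_j|x_j\rangle .
\end{equation}

Suppose first that $x_j$ and $y_j$ are nonzero, with unit vectors $\hat x$ and $\hat y$. Put $\gamma=|\langle\hat y|P_j|\hat x\rangle|$. Since $\gamma\le\|P_j\hat x\|\,\|P_j\hat y\|$, we can choose $0\le p_j\le\|P_j\hat x\|$ and $0\le q_j\le\|P_j\hat y\|$ with $p_jq_j=\gamma$. The leak-free condition gives
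\[
r_jp_jq_j=|\langle\hat y|1-P_j|\hat x\rangle|\le\sqrt{(1-p_j^2)(1-q_j^2)} .
\]
We combine this with the identity
\begin{multline*}
(1-D_jp_j^2)(1-D_jq_j^2)-r_j^2\\
=D_j\left[(1-p_j^2)(1-q_j^2)-r_j^2p_j^2q_j^2\right]
\end{multline*}
to obtain
\begin{equation}\label{step}
(1-D_jp_j^2)(1-D_jq_j^2)\ge r_j^2 .
\end{equation}
If $x_j$ or $y_j$ vanishes we set $p_j=q_j=0$, and Eq.~(\ref{step}) still holds.

Define
\[
\alpha_j=\prod_{i\le j}(1-D_ip_i^2),\qquad\beta_j=\prod_{i>j}(1-D_iq_i^2).
\]
We have $\|M_i(1)x\|^2=\|x\|^2-D_i\|P_ix\|^2$, and the $U_i$ do not increase norms. Therefore $\|x_j\|^2\le\alpha_{j-1}$ and $\|y_j\|^2\le\beta_j$. Let $\kappa=\max_j\ell_j/\sinh\ell_j$. Equation~(\ref{deriv}) and the Cauchy--Schwarz inequality give
\begin{align*}
|2G'(1)|&\le\sum_j2\ell_jr_jp_jq_j\sqrt{\alpha_{j-1}\beta_j}\\
&=\sum_j\frac{\ell_j}{\sinh\ell_j}\sqrt{(\alpha_{j-1}-\alpha_j)(\beta_j-\beta_{j-1})}\\
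&\le\kappa\sqrt{(1-\alpha_N)(1-\beta_0)}\\
&\le\kappa\left(1-\sqrt{\alpha_N\beta_0}\right).
\end{align*}
The product of Eq.~(\ref{step}) over $j$ is $\alpha_N\beta_0\ge e^{-2L}$. This proves Eq.~(\ref{upper}).

\textbf{Two crystals.} For two equal crystals, $G=Q(w)$ with $w=e^{-\ell s}$. Here $Q$ has degree at most $2$, and $|Q|\le1$ on $|w|=1$ by passivity. Write $r=e^{-\ell}=\cos t$. A divided difference of a quadratic equals its derivative at the midpoint, so
\[
|Q'(r)|=\left|\frac{Q(e^{it})-Q(e^{-it})}{2i\sin t}\right|\le\frac1{\sqrt{1-r^2}} .
\]
Since $L=2\ell$, it follows that
\[
|2G'(1)|^2=4\ell^2r^2|Q'(r)|^2\le\frac{L^2}{e^L-1}.
\]

For equality, take parallel crystals around a half-wave plate at the angle $\vartheta/2$ from the absorbing axis. Take the input and output polarizations at the angle $\zeta$. Then
\[
Q(w)=\cos\vartheta\,(w^2\cos^2\zeta-\sin^2\zeta)+w\sin\vartheta\sin2\zeta .
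\]
If $L\ge\ln2$ we may choose $\tan\zeta=\sqrt{1-2r^2}$ and $\tan\vartheta=r^{-1}\tan\zeta$. This gives
\[
Q'(r)=2\cos^2\zeta\,\sqrt{r^2+\tan^2\zeta}=\frac1{\sqrt{1-r^2}},
\]
which proves Eq.~(\ref{two}).

\textbf{Cancellation of the window dispersion.} An absorption profile $h$ has the causal response
\[
\chi[h](\omega)=h(\omega)+\frac i\pi\,{\rm PV}\!\!\int\frac{h(\omega')}{\omega-\omega'}\,d\omega' ,
\]
with symmetric limits at infinity. In particular $\chi[f]=s$. Let $\chi_c$ and $\chi_r$ be the responses of the comb crystal and the reference crystal. A crossed pair has the Jones matrix
\[
e^{-\ell\chi_c}P_j+e^{-\ell\chi_r}(1-P_j)=e^{-\ell\chi_r}M_j(\chi_c-\chi_r).
\]
Hence $H=e^{-L\chi_r}G(\chi_c-\chi_r)$. Inside the window, direct integration gives $-L\chi_r=i\Phi$, with $\Phi$ as in Eq.~(\ref{phase}).

The difference of the two profiles is $f$ inside the window and $1$ outside. Inside the window, therefore, $\chi_c-\chi_r=s+i\epsilon$, where
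\[
\epsilon(\omega)=-\frac1\pi\int_{|\omega'|>\Omega}\frac{f(\omega')-1}{\omega-\omega'}\,d\omega' .
\]

Let $\Lambda=2\pi/T$ be the comb period, and define
\[
I_1(x)=\int_0^x[f(\Omega+x')-1]\,dx',\qquad I_2(x)=\int_0^xI_1(x')\,dx' .
\]
By the symmetry of $f$, the function $I_1$ is odd and periodic, so $I_2$ is even and periodic. The integral of $f(\Omega+x)\ge0$ over $[0,\Lambda/2]$ is $\Lambda/2$. On that interval we thus have $-x\le I_1\le\Lambda/2-x$. It follows that $|I_2|\le\Lambda^2/8$ everywhere.

Put $X=\Omega-\omega\ge k\Lambda$. Integration by parts and the second mean value theorem give
\[
\left|\int_0^\infty\!\frac{f(\Omega+x)-1}{X+x}\,dx\right|=\left|\int_0^\infty\!\frac{I_1(x)\,dx}{(X+x)^2}\right|\le\frac{\Lambda^2}{8X^2}.
\]
The other edge obeys the same bound, so $|\epsilon|\le1/(4\pi k^2)$. For ${\rm Re}\,s\ge0$ every factor in Eq.~(\ref{chain}) is a contraction, and the product rule gives $|G'(s)|\le L$. This proves Eq.~(\ref{window}).

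Finally, let $\xi$ be a normalized packet in $[0,T)$. Its delayed copies $z^n\xi$ are orthonormal, so $\langle z\xi,G\xi\rangle=A_1$. Set $\Phi=0$ outside the window. The function $He^{-i\Phi}-G$ is bounded by $L/(4\pi k^2)$ on the guarded band and by $2$ elsewhere. Hence
\[
\left|\langle e^{i\Phi}z\xi,H\xi\rangle-A_1\right|\le\frac{L}{4\pi k^2}+2\mu ,
\]
which proves Eq.~(\ref{packet}).

\section*{Supplementary Notes}

\subsection*{Supplementary Note 1}
\textbf{The bound for arbitrary chains.} By continuity it is enough to prove Eq.~(\ref{general}) when all $\ell_j$ are integer multiples of some $\ell_0$. Then $G=Q(w)$, where $w=e^{-\ell_0s}$ and $Q$ has degree at most $K=L/\ell_0$. Passivity gives $|Q|\le1$ on the unit circle. The Fej\'er--Riesz theorem states that a non-negative trigonometric polynomial of degree at most $K$ is the squared modulus of a polynomial of degree at most $K$. There is thus such a polynomial $\tilde Q$ with $|Q|^2+|\tilde Q|^2=1$ on $|w|=1$.

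The value of $\delta$ does not depend on the comb, so we may take $s=(1+z)/(1-z)$. Then $w$ is bounded and analytic in $|z|<1$, and $|w|=1$ almost everywhere on the circle. Put $g=Q(w)$, $\tilde g=\tilde Q(w)$ and
\[
\Theta=w^K=e^{-L}-2Le^{-L}z+\cdots .
\]
Let $\langle x,y\rangle$ denote the mean of $x^*y$ over $|z|=1$.

On the circle, $\Theta=g\,(\Theta g^*)+\tilde g\,(\Theta\tilde g^*)$. All four factors are polynomials in $w$, so they are bounded analytic functions of $z$. For such functions the mean of a product is the product of the means. Therefore
\begin{equation}\label{mean}
e^{-L}=\langle1,g\rangle\langle g,\Theta\rangle+\langle1,\tilde g\rangle\langle\tilde g,\Theta\rangle .
\end{equation}

Write $g=Az+g_1$ with $A=2G'(1)$, so that $g_1$ is orthogonal to $z$. Then
\[
\|g_1\|^2+\|\tilde g\|^2=1-|A|^2=\delta ,
\]
which shows that $\delta\ge0$. For any $x$ we have Buzano's inequality
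\[
|\langle1,x\rangle\langle x,\Theta\rangle|\le\tfrac12\|x\|^2(1+e^{-L}).
\]
It holds because $2|x\rangle\langle x|/\|x\|^2-1$ is unitary, $1$ and $\Theta$ are unit vectors, and $\langle1,\Theta\rangle=e^{-L}$.

Apply this inequality to $g_1$ and $\tilde g$ in Eq.~(\ref{mean}). The remaining term is $\langle1,g_1\rangle A^*\langle z,\Theta\rangle$, whose modulus is at most $2Le^{-L}\sqrt\delta$. We obtain
\[
e^{-L}\le\tfrac12(1+e^{-L})\,\delta+2Le^{-L}\sqrt\delta ,
\]
which is Eq.~(\ref{general}). In particular, either $\delta>2e^{-L}$ or
\[
\delta\ge\frac{2-4\sqrt2\,Le^{-L/2}}{1+e^L}.
\]
Equation~(\ref{main}) gives $\delta\to2e^{-L}-e^{-2L}$ as $N\to\infty$. The two bounds agree to leading order.

\subsection*{Supplementary Note 2}
\textbf{The bandwidth of cavities and of backward retrieval.} The argument is in the spirit of Fano's limits on broadband matching \cite{fano}. We use the standard description of a comb with many teeth \cite{mafc}. The response in the comb band is $\bar\chi(\omega)+2\sum_nc_nz^n$, where $\bar\chi$ is the response of the period-averaged profile. The external optics vary slowly over one period. The efficiency $\eta(\omega)$ is the squared modulus of the coefficient of $z$, so any spectral phase is allowed. In this description the chain with reference crystals has the efficiency (\ref{main}) throughout the window.

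The function $\bar\chi$ is analytic in the upper half-plane. On the real axis its real part is non-negative. It equals $1$ for $|\omega|\le\lambda\Omega$ and $R$ for $|\omega|>\Omega$. The Poisson kernel at $\omega=i\Omega$ gives these two sets the weights
\[
\nu=\frac2\pi\arctan\lambda\qquad\text{and}\qquad\frac12 ,
\]
respectively. Hence ${\rm Re}\,\bar\chi(i\Omega)\ge R/2$. Moreover, let $\psi$ be analytic with $|\psi|\le1$ in the half-plane and $|\psi|\le m<1$ on the comb band. Since $\ln|\psi|$ is subharmonic,
\begin{equation}\label{twoconst}
|\psi(i\Omega)|\le m^{\nu}.
\end{equation}

Suppose that $\eta(\omega)\ge\eta_0$ on the comb band, with $\eta_0\ge0.9$, and put $\varepsilon^2=1-\sqrt{\eta_0}$. Among profiles with $0\le f\le R$ and mean $1$, the square tooth maximizes $|c_1|$ \cite{bonarota,zang}, so $|c_1|\le\sinc(\pi/R)$. In both cases below $\sqrt\eta\le|c_1|$, which forces
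\begin{equation}\label{Rbound}
\sinc(\pi/R)\ge1-\varepsilon^2 .
\end{equation}
In particular $R>4$ and $1/R=O(\varepsilon)$.

\emph{Cavities.} Let $t=e^{-L\chi}$ be the transmission of the crystal per round trip. Put $\bar t=e^{-L\bar\chi}$ and $r=e^{-L}$. A passive network with scattering matrix $S(\omega)$, closed on the crystal, has the transfer function
\[
H=S_{11}+\frac{S_{12}S_{21}\,t}{1-\sigma t},\qquad\sigma=S_{22}.
\]
By causality and passivity, $\sigma$ is analytic and bounded by $1$ in the upper half-plane. Passivity also gives $|S_{12}S_{21}|\le1-|\sigma|^2$. On the comb band $|\bar t|=r$, and differentiation with respect to $z$ gives
\[
\sqrt\eta\le|c_1|\frac{2Lr(1-|\sigma|^2)}{|1-\sigma\bar t|^2}=|c_1|\frac L{\sinh L}\,(1-\rho^2),
\]
where $\rho=|\sigma-\bar t^{\,*}|/|1-\sigma\bar t|$. Each of the three factors is at most $1$. Therefore $\rho\le\varepsilon$ and $L/\sinh L\ge1-\varepsilon^2$, so that $L=O(\varepsilon)$.

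Consider the function
\[
\psi=\frac{\sigma\bar t-r^2}{1-r^2\sigma\bar t},
\]
which is analytic and bounded by $1$. The Schwarz--Pick lemma for the map $x\mapsto\bar tx$ of the unit disk gives $|\psi|\le\rho\le\varepsilon$ on the comb band. At $i\Omega$ we have $|\sigma\bar t|\le r^{R/2}<r^2$, and so
\[
|\psi(i\Omega)|\ge\frac{r^2-r^{R/2}}{1-r^{2+R/2}}=\frac{\sinh[(R/4-1)L]}{\sinh[(R/4+1)L]} .
\]
Equation~(\ref{twoconst}) now yields
\begin{equation}\label{cavbound}
\nu\ln\frac1\varepsilon\le\ln\frac{\sinh[(R/4+1)L]}{\sinh[(R/4-1)L]} .
\end{equation}
Because $\coth x-1/x<1$, the right side is at most $\ln[(R+4)/(R-4)]+2L=O(\varepsilon)$. This proves Eq.~(\ref{sep}) for cavities.

The right side of Eq.~(\ref{cavbound}) decreases with $R$, because $\coth x$ decreases. It increases with $L$, because $x\coth x$ increases. For $\eta_0=0.99$ we have $\ln(1/\varepsilon)>2.64$, $R>18$ and $L<0.174$. The right side is then below $0.54$, which gives $\nu<0.205$ and $\lambda<0.34$.

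\emph{Backward retrieval.} With perfect control pulses, the amplitude on the comb band is \cite{mafc}
\[
\sqrt\eta=|c_1|\left|\int_0^{2L}e^{-x\bar\chi}\,dx\right|=|c_1|\left|\frac{1-e^{-2L\bar\chi}}{\bar\chi}\right| ,
\]
where $\bar\chi=1+iy$ with $y$ real. The integral is at most $1-e^{-2L}$ in modulus, so $e^{-2L}\le\varepsilon^2$. The second form then gives $|\bar\chi|\le(1+\varepsilon^2)/(1-\varepsilon^2)$, that is, $|y|\le2\varepsilon/(1-\varepsilon^2)$.

Take $\psi=(\bar\chi-1)/(\bar\chi+1)$. On the comb band $|\psi|\le|y|/2$, whereas $|\psi(i\Omega)|\ge(R-2)/(R+2)$. Equation~(\ref{twoconst}) gives
\[
\nu\ln\frac{1-\varepsilon^2}{\varepsilon}\le\ln\frac{R+2}{R-2}.
\]
With Eq.~(\ref{Rbound}), this proves Eq.~(\ref{sep}) for backward retrieval. For $\eta_0=0.99$ it gives $\nu<0.085$ and $\lambda<0.14$.

If pumping raises the teeth above the natural absorption by a bounded factor $E$ \cite{meng}, then $R$ is replaced by $ER$ in Eq.~(\ref{Rbound}) only. The numerical bounds change, but Eq.~(\ref{sep}) still holds. Schemes with gain or with time-dependent cavities are not covered.

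\subsection*{Supplementary Note 3}
\textbf{The effect of imperfections.} If each stage transmits a fraction $\tau$ of the power in both modes, $\eta$ is multiplied by $\tau^N$. A loss of $0.5\%$ per stage lowers the ten-crystal entry of Table~\ref{tab} from $91.5\%$ to $87.0\%$.

Suppose next that the transparent axis carries the same comb with a small mean depth $2\ell'$. Each Jones matrix is then $e^{-\ell's}$ times an ideal one with $\ell$ replaced by $\ell-\ell'$. We choose the angles for $\ell-\ell'$. Since $G(1)=0$, the efficiency is exactly $e^{-2N\ell'}$ times the value of Eq.~(\ref{main}) for $\ell-\ell'$. The polarization version therefore needs strong dichroism. The two-path version is free of this loss.

Finally, suppose that errors in angle or phase replace each $U_j$ by a passive element within a distance $e_0$ in operator norm. Replacing the factors one at a time shows that $G$ changes by at most $(N+1)e_0$ on ${\rm Re}\,s\ge0$. Cauchy's estimate in the variable $(s-1)/(s+1)$ gives the same bound for the change in $2G'(1)$. Hence $\sqrt\eta$ changes by at most $(N+1)e_0\,|c_1|$.

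\end{document}
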